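\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp thickness thresholds for progressions and patterns]{Sharp thickness thresholds for arithmetic progressions and finite patterns in Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, how much Newhouse thickness forces a Cantor set to contain $n$-point configurations. For $n$-term arithmetic progressions the threshold is of order $n$. In particular, the longest progression in the middle-$\e$ Cantor set has length comparable to $1/\e$, as predicted by Broderick, Fishman, and Simmons. For an interval of common differences the threshold is of order $n\log n$, and so is the threshold for containing a similar copy of every $n$-point set. Thus the logarithm in Yavicoli's theorem on patterns in thick sets can be removed for progressions, but not in general.
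\end{abstract}

\maketitle

\section{Introduction}

A basic question in geometric measure theory is how large a set must be before it is forced to contain a given finite configuration. Positive Lebesgue measure is always enough, by the density theorem. Among null sets the answer depends on how size is measured. Large Hausdorff dimension produces flexible configurations, such as chains with constant gap length \cite{BIT16}, but Keleti \cite{Keleti} found a compact subset of the line of dimension one with no three-term arithmetic progression. {\L}aba and Pramanik \cite{LP09} recovered three-term progressions by adding a hypothesis of Fourier decay.

The \textit{Newhouse thickness} $\tau(K)$ of a Cantor set $K\subset\R$, defined in the next section, is a notion of size that does detect patterns. Simon and Taylor \cite{ST20} used it to find intervals in pinned distance sets of products $K_1\times K_2$. McDonald and Taylor extended this to finite trees \cite{MT21}, and then found infinite trees of constant gap length for an interval of gap lengths \cite{MT22}. A tree can be built one vertex at a time, so these arguments intersect only two Cantor sets at once, and a fixed amount of thickness suffices for all trees. A rigid $n$-point pattern requires $n$ Cantor sets to meet simultaneously, and the thickness must grow with $n$. The problem is to find the rate of growth.

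The model case is the middle-$\e$ Cantor set $M_\e$, which has thickness $(1-\e)/(2\e)$. Write $L(E)$ for the maximal length of an arithmetic progression in $E$. In response to a question of Bergelson, Broderick, Fishman, and Simmons \cite[Theorem 2.1]{BFS} proved that for small $\e$,
\begin{equation}\label{BFSbound}
\frac{c}{\e\log(1/\e)}\leq L(M_\e)\leq \frac1\e+1,
\end{equation}
and they predicted that the true order is $1/\e$. When $1/\e$ is an integer, the lower bound was first obtained by Chaika \cite{Chaika}. Yavicoli extended it to all thick sets and all patterns.

\begin{thm}[Yavicoli, {\cite[Theorem 4 and the remarks following it]{Y21}}]\label{Ythm}
There is an absolute constant $c>0$ such that a Cantor set $K\subset \R$ of thickness $\tau\geq 2$ contains a translate of every set with at most $c\tau/\log\tau$ elements and diameter less than $\diam(K)/8$.
\end{thm}

Falconer and Yavicoli \cite{FY22} proved a version in $\R^d$. More recently, Sandberg-Clark, Taylor, and Yavicoli \cite{STY26} studied the set of all common differences of progressions in a Cantor set. Using the method of Hunt, Kan, and Yorke \cite{HKY93}, they gave explicit thickness conditions under which this set contains an interval, for progressions of three and four terms. For large $n$, these works leave each of the following three thresholds between the orders $n$ and $n\log n$: the thickness that forces an $n$-term progression, the thickness that forces an interval of common differences, and the thickness that forces a copy of every $n$-point set.

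In this article we find the order of all three. The first is $n$, and the other two are $n\log n$.

\section{Definitions \& Main results}

\begin{defn}\label{thickdef}
A \textbf{Cantor set} is a non-empty compact set $K\subset\R$ with no interior points and no isolated points. Its \textbf{gaps} are the components of $\R\setminus K$, including the two unbounded ones. Its \textbf{thickness} is
\[
\tau(K):=\inf\frac{\dist(G,G')}{\min(|G|,|G'|)},
\]
where the infimum is over pairs of distinct gaps which are not both unbounded.
\end{defn}

This agrees with the usual definition in terms of bridges, since the bridge at an endpoint of $G$ extends exactly to the nearest gap that is at least as long as $G$.

\begin{defn}
For $E\subset\R^d$ and a finite set $P\subset \R^d$, the \textbf{scale set} of $P$ in $E$ is
\[
\Sigma_P(E):=\{t>0: x+tP\subset E\text{ for some }x\in\R^d\}.
\]
For $P=\{0,1,\dots,n-1\}$ we write $\Sigma_n(E)$; this is the set of common differences of $n$-term progressions in $E\subset \R$. A subset of $\R$ is \textbf{$r$-separated} if its distinct points are at distance at least $r$.
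\end{defn}

Our first main theorem says that linear thickness suffices for evenly spread patterns.

\begin{thm}\label{linear}
For every $d\in\N$ and $0<\gamma<1$ there is a constant $C=C(d,\gamma)$ with the following property. Let $N\geq 1$, let $P\subset[0,1]$ be $1/N$-separated, and let $K_1,\dots,K_d\subset\R$ be Cantor sets of thickness at least $CN$. Then
\[
\dim_{\rm H}\Sigma_{P^d}(K_1\times\dots\times K_d)\geq 1-\gamma.
\]
In particular, there is an absolute constant $c>0$ such that $L(K)\geq c\,\tau(K)$ for every Cantor set $K\subset\R$.
\end{thm}

This closes the gap in \eqref{BFSbound}. The proof also applies to the set $F_n$ of irrationals in $(0,1)$ whose partial quotients are at most $n$. For this set, \cite{BFS} proves the lower bound $cn/\log n$ and predicts the order $n$.

\begin{cor}\label{middle}
There is an absolute constant $c>0$ such that, for all $0<\e<1$ and $n\geq 2$,
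\[
\frac c\e\leq L(M_\e)\leq\frac1\e+1\qquad\text{and}\qquad L(F_n)\geq cn.
\]
\end{cor}

Our second main theorem says that Theorem \ref{Ythm} is nevertheless sharp, in two different ways.

\begin{thm}\label{logthm}
There is an absolute constant $c>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[(a)]
\item There is a Cantor set $K$ with $\tau(K)\geq cn\log n$ and $\dim_{\rm H}\Sigma_n(K)<1$.
\item There are an $n$-point set $P\subset\R$ and a Cantor set $K$ with $\tau(K)\geq cn\log n$ such that $x+tP\not\subset K$ for all $x\in\R$ and all $t\neq0$.
\end{enumerate}
\end{thm}

Together with Theorem \ref{Ythm} and the upper bound in \eqref{BFSbound}, these results give the following thresholds, each sharp up to an absolute constant.

\begin{center}
\begin{tabular}{l|c}
Conclusion for every Cantor set $K$ & Thickness required\\ \hline
$K$ contains an $n$-term progression & $n$\\
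$\Sigma_n(K)$ has positive measure & $n\log n$\\
$\Sigma_n(K)$ has non-empty interior & $n\log n$\\
$K$ contains a similar copy of every $n$-point set & $n\log n$
\end{tabular}
\end{center}

\begin{example}
Consider planar products, the setting of \cite{MT21,MT22}. If $K_1$ and $K_2$ have thickness at least $Cn$, then by Theorem \ref{linear} the product $K_1\times K_2$ contains an $n\times n$ square grid, and the admissible gap lengths form a set of dimension at least $0.99$. On the other hand, take $K$ and $P$ from Theorem \ref{logthm}(b). Then $K\times K$ contains no similar copy of $P\times\{0\}$, even allowing rotations, because one coordinate projection of such a copy would be a similar copy of $P$ in $K$. Applying Theorem \ref{Ythm} in each coordinate gives the matching upper bound. So $n\log n$ is also the threshold for a product to contain a similar copy of every $n$-point planar set.
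\end{example}

\begin{remark}
Theorem \ref{logthm}(a) limits any version of the Newhouse gap lemma for $n$ sets. There are arbitrarily small $t>0$ outside $\Sigma_n(K)$. For such $t$, the sets $K,K-t,\dots,K-(n-1)t$ have thickness at least $cn\log n$ and almost the same convex hull, but they have no common point.
\end{remark}

\begin{remark}
We have not tried to optimize the constants. For $F_n$ we prove only the lower half of the prediction in \cite{BFS}; the upper bound given there is of order $n^2$.
\end{remark}

\section{Proofs}

We first explain where the logarithm comes from. Fix $t$ and an $n$-point set $P$, and look for $x$ with $x+tP\subset K$. The gaps of $K$ of one dyadic size exclude a proportion of about $n/\tau$ of the values of $x$. Gaps of length $w$ are only known to be sparse at scale $\tau w$, so about $\log\tau$ different sizes can cooperate to exclude a whole interval.

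To prove Theorem \ref{linear}, we let the scale vary along with $x$. The excluded sets become strips in the plane, and strips in different directions are uncorrelated. This prevents the cooperation in most places. To prove Theorem \ref{logthm}, we build a family of gaps that does cooperate for certain scales, and then aim copies of this family at every possible copy of a suitable pattern.

Throughout, $A\lesssim B$ means $A\leq CB$ for an absolute constant $C$. We write $\|x\|$ for the distance from $x$ to $\Z$, and $\{x\}$ for the fractional part of $x$.

\subsection{Avoiding strips in the plane}

We begin with a counting lemma of a standard kind, in the spirit of the one-sided local lemma of Peres and Schlag \cite{PS10}. Fix a closed square $Q_0$ and a number $0<\gamma<1$. The squares of \textit{generation} $l$ are the $4^l$ closed dyadic subsquares of $Q_0$ obtained by bisecting $l$ times.

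A \textit{test} consists of integers $0\leq k<l$, a number $\eta\geq0$, and a collection of \textit{rejected} squares of generation $l$ which make up at most a proportion $\eta$ of each square of generation $k$. The test has \textit{depth} $l$ and \textit{cost} $\eta2^{\gamma(l-k)}$. A point \textit{survives} a family of tests if it is the intersection of a nested sequence of squares, one of each generation, none of which is rejected.

\begin{lem}[Survival lemma]\label{survival}
Suppose that for each $l$ the tests of depth $l$ have total cost at most $\frac12(1-2^{-\gamma})$. Then the surviving points form a set of Hausdorff dimension at least $2-\gamma$.
\end{lem}

\begin{proof}
We first show that some point survives if the total cost at each depth is at most $1-2^{-\gamma}$. Let $s_l$ be the proportion of squares of generation $l$ which are not rejected and have no rejected ancestor. Then $s_0=1$ and
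\[
s_l\geq s_{l-1}-\sum\eta s_k,
\]
where the sum is over the tests of depth $l$. If $s_i\geq 2^{-\gamma}s_{i-1}$ for $1\le i<l$, then $s_k\leq 2^{\gamma(l-k)}s_{l-1}$, and hence $s_l\geq2^{-\gamma}s_{l-1}$. By induction every $s_l$ is positive, and K\H{o}nig's lemma gives a surviving point.

Now suppose the set of survivors has dimension less than $2-\gamma$. Cover it by discs $U_i$ with $\sum(\diam U_i)^{2-\gamma}$ very small. For each $i$, reject the boundedly many squares that meet $U_i$ and have side in $[\diam U_i,2\diam U_i)$. Rejecting one square of generation $l$ is a test with $k=0$ and cost $2^{-(2-\gamma)l}$, so we may assume that the new tests have total cost at most $\frac12(1-2^{-\gamma})$. By the first paragraph, some point survives both the old and the new tests. It lies in no $U_i$, a contradiction.
\end{proof}

Next we fix $0<\delta\leq 1$ and a finite set of pairs $\ell=(p,g)\in[0,1)\times\R$, regarded as lines $x+py=g$. We call $p$ the direction of $\ell$. For $W>0$ and $I\subset[0,1)$, put
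\[
S_\ell^W:=\{(x,y):|x+py-g|\leq W\},\qquad u_\ell^W:=\frac{1}{2W}\mathbf 1_{S_\ell^W},\qquad D_I^W:=\sum_{\ell:\,p\in I}u_\ell^W,
\]
and let $D^W:=D^W_{[0,1)}$. For a power of two $B\geq 1$, let $\mathcal D_B$ be the partition of $[0,1)$ into $B$ equal half-open intervals. The function
\[
E_{B,W}:=B\sum_{I\in\mathcal D_B}\Big(D_I^W-\frac{\delta}{B}\Big)_+^2
\]
measures how far the density of lines per unit of direction exceeds $\delta$. Let $C_{B,V}(z)$ be the number of ordered pairs of distinct lines $\ell=(p,g)$, $\ell'=(p',g')$ with $|p-p'|\leq 1/B$ and $z\in S_\ell^V\cap S_{\ell'}^V$. This counts collisions between nearly parallel lines. All squares below are axis-parallel, and $aQ$ is the square concentric with $Q$ whose side is $a$ times as long.

\begin{defn}
A square $Q$ is \textbf{$(B,W)$-regular} if it has side $16BW$ and
\[
\frac1{|3Q|}\int_{3Q}\big(E_{B,W}+C_{B,B^{1/4}}\big)\leq B^{-1/4}.
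\]
\end{defn}

The next lemma is the key to Theorem \ref{linear}. It passes regularity down to much smaller squares with no increase in $\delta$, so it can be applied any number of times.

\begin{lem}[Regularity is inherited]\label{inherit}
Let $4\leq B\leq W$ be powers of two, and let $Q$ be $(B,W)$-regular.
\begin{enumerate}[(a)]
\item Let $b\geq2$ be a power of two with $b^8\leq B$. Among the dyadic subsquares of $Q$ of side $16b^3$, the proportion that are not $(b,b^2)$-regular is $\lesssim b^{-1/4}$.
\item Among the dyadic subsquares of $Q$ of side $1$, the proportion that meet $\bigcup_\ell S_\ell^1$ is $\lesssim\delta+B^{-1/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M=16BW$ and $E=E_{B,W}$, so that $\int_{3Q}E\leq 9M^2B^{-1/4}$. We start with some preliminary estimates.

Let $1\le a\leq B$ be a power of two. By Cauchy--Schwarz, $E_{a,W}\leq E$. In particular, $D^W\leq\delta+\sqrt E$. Two directions at distance at most $1/a$ lie in equal or adjacent members of $\mathcal D_a$, so
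\begin{equation}\label{pairs}
\sum_{|p-p'|\leq1/a}u_\ell^Wu_{\ell'}^W\leq3\sum_{I\in\mathcal D_a}(D_I^W)^2\leq\frac{6(1+E)}a,
\end{equation}
where the first sum is over ordered pairs and includes $\ell=\ell'$.

Let $V\leq W$. If a horizontal section of $S_\ell^V$ meets $2Q$, then the section of $S_\ell^W$ at the same height lies in $3Q$. Both $u_\ell^V$ and $u_\ell^W$ have integral one on each horizontal line. Therefore
\begin{equation}\label{mass}
\int_{2Q}D^V\leq\int_{3Q}D^W\leq 9M^2(\delta+B^{-1/8}).
\end{equation}
A unit square meeting $S_\ell^1$ is contained in $S_\ell^3$, on which $u_\ell^3=1/6$. So \eqref{mass} with $V=3$ proves (b).

If $p\neq p'$, a linear change of variables gives
\begin{equation}\label{cross}
\int_{\R^2}u_\ell^Vu_{\ell'}^{V'}=\frac1{|p-p'|}\qquad\text{for all }V,V'>0.
\end{equation}
The parallelogram $\Pi_{\ell,\ell'}:=S_\ell^W\cap S_{\ell'}^W$ has diameter at most $6W/|p-p'|$ in the maximum norm. Hence, if $|p-p'|>1/B$ and $\Pi_{\ell,\ell'}$ meets $2Q$, then $\Pi_{\ell,\ell'}\subset 3Q$. By \eqref{pairs} and \eqref{cross},
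\begin{equation}\label{crossings}
X(a):=\sum_{\substack{1/B<|p-p'|\leq1/a\\ \Pi_{\ell,\ell'}\cap2Q\neq\varnothing}}\frac1{|p-p'|}\leq\int_{3Q}\frac{6(1+E)}{a}\lesssim\frac{M^2}a.
\end{equation}

We can now estimate the collisions at the new scale. Pairs with $|p-p'|\leq1/B$ are controlled by the regularity of $Q$, and the others by \eqref{cross} and \eqref{crossings}. This gives
\begin{equation}\label{newC}
\int_{2Q}C_{b,b^{1/4}}\leq\int_{2Q}C_{B,B^{1/4}}+4b^{1/2}X(b)\lesssim M^2b^{-1/2}.
\end{equation}

To estimate the excess density, put $V=b^2\leq B^{1/4}$ and $\psi_\ell=u_\ell^V-u_\ell^W$. Write $\ell\sim\ell'$ if $p$ and $p'$ lie in the same member of $\mathcal D_b$. Since $D_I^V=D_I^W+\sum_{p\in I}\psi_\ell$ and $E_{b,W}\le E$,
\begin{equation}\label{split}
E_{b,V}\leq2E+2b\sum_{\ell\sim\ell'}\psi_\ell\psi_{\ell'}.
\end{equation}
We claim that the integral of the last sum over $2Q$ is $\lesssim M^2b^{-2}$. Note that $\psi_\ell\psi_{\ell'}\leq u_\ell^Vu_{\ell'}^V+u_\ell^Wu_{\ell'}^W$. We divide the pairs into three classes and bound the contribution of each from above.

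\smallskip
\textit{Pairs with $|p-p'|\leq1/B$, including $\ell=\ell'$.} By \eqref{pairs}, their sum is pointwise at most
\[
\frac{D^V}{2V}+C_{B,B^{1/4}}+\frac{6(1+E)}B.
\]
By \eqref{mass} and regularity, the integral of this over $2Q$ is $\lesssim M^2b^{-2}$.

\smallskip
\textit{Pairs with $1/B<|p-p'|\leq b^{-2}$.} By \eqref{cross} and \eqref{crossings}, they contribute at most $2X(b^2)\lesssim M^2b^{-2}$.

\smallskip
\textit{Pairs with $|p-p'|>b^{-2}$.} The function $\psi_\ell\psi_{\ell'}$ is supported in $\Pi_{\ell,\ell'}$, and its integral over the plane is zero by \eqref{cross}. So the pair contributes nothing unless $\Pi_{\ell,\ell'}$ meets the boundary of $2Q$. In that case $\Pi_{\ell,\ell'}$ lies in the set $Z$ of points within $6Wb^2\leq Mb^{-6}$ of this boundary in the maximum norm, and
\[
\int_{2Q}\psi_\ell\psi_{\ell'}\leq\frac2{|p-p'|}=2\int_Zu_\ell^Wu_{\ell'}^W.
\]
Since $Z\subset 3Q$, the total contribution is at most
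\[
2\int_Z(D^W)^2\leq4|Z|+4\int_{3Q}E\lesssim M^2b^{-2}.
\]

This proves the claim. Combining it with \eqref{newC} and \eqref{split}, we obtain
\[
\int_{2Q}\big(E_{b,b^2}+C_{b,b^{1/4}}\big)\lesssim M^2b^{-1/2}.
\]
As $Q'$ ranges over the dyadic subsquares of $Q$ of side $16b^3$, the squares $3Q'$ lie in $2Q$ and have bounded overlap. Markov's inequality now gives (a).
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

Thickness enters only through the following property.

\begin{defn}
A set $\Omega\subset\R$ is \textbf{$\tau$-sparse} if $\Omega\subset\bigcup_w(\Gamma_w+[-w,w])$, where $w$ ranges over the numbers $2^{-i}\leq1/\tau$ with $i\in\Z$, and each $\Gamma_w$ is $\tau w$-separated.
\end{defn}

\begin{lem}[Avoiding sparse sets]\label{sparse}
For every $d\in\N$ and $0<\gamma<1$ there is $R\geq 1$ with the following property. Let $N\geq1$ be a power of two, let $P\subset[0,1)$ be $1/N$-separated, and let $\Omega_1,\dots,\Omega_d$ be $R^4N$-sparse. Then the set of
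\[
(x,y)\in Q_0:=[0,\tfrac18]\times[\tfrac14,\tfrac38]
\]
for which $x+yP$ misses every $\Omega_i$ has Hausdorff dimension at least $2-\gamma$.
\end{lem}

\begin{proof}
We may assume $\gamma\leq1/400$. Let $R\geq256$ be a power of two, to be chosen later, and put $\delta=1/R$ and $\tau=R^4N$. Fix one of the sets $\Omega_i$ and one width $w$, and let $r=\tau w\leq1$. Since $x+yP\subset[0,1/2]$ for $(x,y)\in Q_0$, we may assume $\Gamma_w$ is finite. We will define tests whose survivors satisfy
\begin{equation}\label{goal}
|x+py-g|>w\qquad\text{for all }(p,g)\in P\times\Gamma_w.
\end{equation}
Regularity will refer to the lines $P\times\Gamma_w$, with $w$ as the unit of length. Thus a $(B,W)$-regular square has actual side $16BWw$.

\smallskip
\textit{The initial scale.} Put $B_0=R\min(N,1/r)$ and $W_0=RB_0$. These are powers of two, and
\[
W_0w=R^{-2}\min(r,1/N),\qquad16B_0W_0w\leq16/R\leq1/8.
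\]
We claim that every dyadic subsquare of $Q_0$ of side $16B_0W_0w$ is $(B_0,W_0)$-regular. Let $(x,y)\in3Q_0$, so that $1/8\leq y\leq1/2$. Suppose that two of the lines satisfy $|p-p'|\leq1/B_0$, and that $|x+py-g|$ and $|x+p'y-g'|$ are both at most $W_0w$. Then
\[
|p-p'|\leq R^{-1}\max(r,1/N),\qquad|(p-p')y-(g-g')|\leq2R^{-2}\min(r,1/N).
\]
If $r\leq1/N$, the first inequality forces $p=p'$, and then the second forces $g=g'$. If $r>1/N$, the two inequalities give $|g-g'|<r$, so $g=g'$. Then $|p-p'|\leq16R^{-2}/N$, so $p=p'$. In both cases the lines coincide. In units of $w$, it follows that $C_{B_0,B_0^{1/4}}=0$ and $D_I^{W_0}\leq1/(2W_0)<\delta/B_0$ for all $I\in\mathcal D_{B_0}$, throughout $3Q_0$. This proves the claim.

\smallskip
\textit{The tests.} As long as $B_j\geq R^8$, let $B_{j+1}$ be the largest power of two with $B_{j+1}^8\leq B_j$, and let $W_{j+1}=B_{j+1}^2$. This produces $B_0>\dots>B_J$, possibly with $J=0$, where
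\[
R\leq B_J<R^8,\qquad B_j<(2B_{j+1})^8\leq B_{j+1}^9\quad(j<J).
\]
Put $M_j=16B_jW_j\leq16B_j^3$. Call a dyadic square of side $M_jw$ regular if it is $(B_j,W_j)$-regular.

For each $j<J$, reject the squares of side $M_{j+1}w$ which are not regular but lie in a regular square of side $M_jw$. By Lemma \ref{inherit}(a) with $b=B_{j+1}$, this is a test of cost
\[
\lesssim b^{-1/4}(M_j/M_{j+1})^\gamma\leq b^{-1/4+27\gamma}\leq b^{-1/8}.
\]
Finally, reject the squares of side $w$ which lie in a regular square of side $M_Jw$ and contain a point violating \eqref{goal}. By Lemma \ref{inherit}(b), this is a test of cost
\[
\lesssim R^{-1/8}M_J^\gamma\leq R^{-1/8+25\gamma}\leq R^{-1/16}.
\]
In the nested sequence defining a survivor, the square of side $M_0w$ is regular by the claim. By induction, so are those of sides $M_1w,\dots,M_Jw$. Hence every survivor satisfies \eqref{goal}.

\smallskip
\textit{The total cost.} We now impose these tests for all $i$ and $w$ at once. A test of the first kind rejects squares of side $16b^3w$. For a given depth, a given $i$, and a given power of two $b\geq R$, there is therefore at most one such test. For a given depth and a given $i$, there is at most one test of the second kind. So the total cost at each depth is
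\[
\lesssim d\Big(R^{-1/16}+\sum_{u\geq0}(2^uR)^{-1/8}\Big)\lesssim dR^{-1/16}.
\]
If $R$ is large in terms of $d$ and $\gamma$, Lemma \ref{survival} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Take $R$ from Lemma \ref{sparse} and let $C=4R^4$. Choose a power of two $N'\in[2N,4N]$, and put $\tau=R^4N'\leq CN$. The set $\frac12P\subset[0,1)$ is $1/N'$-separated. After translating each $K_i$ and applying a common dilation, we may assume $\min K_i=0$ and $\max K_i\geq1$.

A gap $G$ of $K_i$ which meets $[0,1]$ is bounded, and comparison with the gap $(-\infty,0)$ shows that $|G|\leq1/\tau$. Let $\Gamma_w$ be the set of centers of such gaps with $w<|G|\leq2w$. By Definition \ref{thickdef}, $\Gamma_w$ is $\tau w$-separated. Thus $[0,1]\setminus K_i$ is $\tau$-sparse.

By Lemma \ref{sparse}, the set of $(x,y)\in Q_0$ such that $x+\frac y2P\subset K_i$ for every $i$ has dimension at least $2-\gamma$. Its projection to the $y$-axis has dimension at least $1-\gamma$, and $y/2$ belongs to the scale set for every $y$ in this projection.

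For the last assertion, let $d=1$ and $\gamma=1/2$. If $\tau(K)\geq C$, take $N=\lfloor\tau(K)/C\rfloor$ and $P=\{0,1/N,\dots,1\}$ to get $L(K)\geq N+1\geq\tau(K)/C$. If $\tau(K)<C$, the bound $L(K)\geq\tau(K)/C$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{middle}]
The lower bound for $M_\e$ follows from Theorem \ref{linear} and the trivial bound $L(M_\e)\geq2$. The upper bound is that of \eqref{BFSbound}. It holds for all $\e$, because a progression must jump over the central gap of the smallest construction interval that contains it.

For $F_n$, let $\Omega$ be the union of the closed intervals with center $a/q$ and radius $1/(nq^2)$, over all reduced fractions $a/q$. The centers of those with radius in $(w/2,w]$ are $nw/2$-separated, and there are none unless $w<2/n$. So $\Omega$ is $n/2$-sparse. The standard inequality $|x-p_k/q_k|<1/(a_{k+1}q_k^2)$ for convergents shows that $[0,1]\setminus\Omega\subset F_n$. Lemma \ref{sparse} gives the result for large $n$, and decreasing $c$ covers the remaining values.
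\end{proof}

\subsection{Traps, and how to aim them}

We turn to the constructions. From now on,
\[
n=2^{m+2}\ \text{ with }m\geq1,\qquad T=\frac{mn}8,\qquad\lambda=n^{10}.
\]
Note that $T\geq1$ is comparable to $n\log n$. A family of bounded open intervals is \textit{spaced} if $\dist(U,U')\geq T\min(|U|,|U'|)$ for distinct members $U,U'$. A point $e$ is \textit{clear} for the family if $\dist(e,U)\geq T|U|$ for every member $U$.

The basic building block is a spaced family which catches every $n$-term progression whose difference is close to $1/n$ modulo one. It has intervals of $m$ sizes, and each size catches a fraction $1/m$ of the starting points.

\begin{lem}[Trap lemma]\label{trap}
There is a spaced family $\mathcal T$ which is invariant under integer translations, has a clear point, and consists of intervals with lengths in $[2n^{-3},1/T]$. Its union $\mathcal O$ has the following properties.
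\begin{enumerate}[(i)]
\item If $\|x\|<n^{-3}$, then $x\in\mathcal O$.
\item If $\|s-1/n\|\leq n^{-4}$, then for every $x\in\R$ one of the points $x,x+s,\dots,x+(n-1)s$ lies in $\mathcal O$.
\end{enumerate}
\end{lem}

\begin{proof}
We first construct a family with period $n$. Consider the integers $a$ whose $2$-adic valuation $v=v(a)$ lies in $\{2,\dots,m+1\}$. For each of them, $a\equiv2^v(2i+1)\pmod n$ for a unique $0\leq i<n/2^{v+1}$. Put
\[
J_a:=a+\frac{v-2}m+\frac{2^{v+1}}{mn}[i,i+1]\subset[a,a+1].
\]
Let $U_a$ be the open interval concentric with $J_a$ and twice as long. Then $U_a\subset[a-\frac12,a+\frac32]$ and $|U_a|=2^{v-1}/T$.

If $a\neq a'$ and $v=v(a)\leq v(a')$, then $|a-a'|\geq2^v\geq4$, so
\[
\dist(U_a,U_{a'})\geq2^v-2\geq2^{v-1}=T|U_a|.
\]
Thus the family is spaced. Since $|a|\geq2^v$, the same estimate shows that $0$ is clear.

For fixed $v$, the intervals $J_a-a$ cover $[\frac{v-2}m,\frac{v-1}m]$. Together they cover $[0,1]$. Given $x$, choose $a$ with $\{x\}\in J_a-a$, and choose $0\leq l<n$ with $\lfloor x\rfloor+l\equiv a\pmod n$. Then $x+l\in J_a+n\Z$. The interval $U_a$ extends at least $4/(mn)>n^{-2}$ beyond each end of $J_a$. Hence $x+ls\in U_a+n\Z$ whenever $s$ is within $n^{-3}$ of $1+n\Z$.

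Now dilate by $1/n$. This gives (ii), and the lengths lie between $16/(mn^2)\geq2n^{-3}$ and $1/T$. Finally, translate the family so that one member is centered at $0$. This gives (i).
\end{proof}

We can put rescaled traps into a single Cantor set at all the scales $\lambda^{-j}$, and we can let their frequencies depend on location.

\begin{lem}[Assembling traps]\label{assemble}
For each $j\geq1$, let $\mathcal Z_j$ be either $\{\R\}$ or a partition of $\R$ into intervals of a common length at least $100\lambda^{-j}$. For each $Z\in\mathcal Z_j$, let $\omega_j(Z)$ be a real number with $\lambda^j/2\leq|\omega_j(Z)|\leq3\lambda^j$. Then there is a Cantor set $K\subset[\frac14,\frac34]$ with $\tau(K)\geq T/3$ such that
\[
\omega_j(Z)x\notin\mathcal O\qquad\text{whenever }x\in K\text{ and }[x-4\lambda^{-j},x+4\lambda^{-j}]\subset Z\in\mathcal Z_j.
\]
\end{lem}

\begin{proof}
Fix $j$, write $r=\lambda^{-j}$, and call the members of $\mathcal Z_j$ cells. Let $\mathcal U_j$ consist of the intervals $U/\omega_j(Z)$, with $U\in\mathcal T$ and $Z\in\mathcal Z_j$, whose $2r$-neighborhood lies in $Z$. Their lengths are between $n^{-4}r$ and $2r/T$. It suffices to construct $K$ disjoint from all members of all the families $\mathcal U_j$.

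The family $\mathcal U_j$ is spaced. Endpoints of cells are clear for it. So are the points of $Z$ of the form $(e+i)/\omega_j(Z)$, where $e$ is clear for $\mathcal T$ and $i\in\Z$. Each rescaled trap has period at most $2r$. Consequently every closed interval of length $2r$ contains a clear point, and every interval of length $20r$ contains a member of $\mathcal U_j$.

Let $K^0=[\frac14,\frac34]$. Suppose $K^{j-1}$ is a finite disjoint union of closed intervals of length at least $n^{-4}\lambda^{-(j-1)}=n^6r$. Move each endpoint inward by at most $2r$ to a point clear for $\mathcal U_j$. Every member of $\mathcal U_j$ is now either inside one of these intervals or disjoint from all of them. Delete those inside, and call the result $K^j$. Its components have lengths between $n^{-4}r$ and $20r$, and each component of $K^{j-1}$ contains at least two of them. So $K=\bigcap_jK^j$ is a Cantor set which avoids the required intervals.

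Each bounded gap of $K$ begins as a deleted interval and then grows as endpoints are moved. After stage $j$, each end of any gap moves by a total of at most $4\lambda^{-j-1}$. This is at most $|U|/4$ for every $U\in\mathcal U_j$.

Let $G,G'$ be distinct gaps of $K$, not both unbounded. Suppose $G$ began as $U\in\mathcal U_j$ and $G'$ began no later. If they began at the same stage, label them so that $U$ is the shorter of the two deleted intervals. At stage $j$ the two gaps are at distance at least $T|U|$, either because $\mathcal U_j$ is spaced or because a clear point lies between them. Therefore $\dist(G,G')\geq T|U|-|U|/2\geq T|U|/2$, while $|G|\leq3|U|/2$. This gives $\tau(K)\geq T/3$.
\end{proof}

These two lemmas are enough for Theorem \ref{logthm}(a). For part (b) we must exclude every scale $t$, although a given trap works only for a small proportion of scales. Our pattern will consist of three very short progressions, or \textit{clusters}, located at $x$, $x+t$, and $x+2t$. The frequency of a trap near one cluster may depend on the location of that cluster, but not on $t$. We will use it to make a guess about a digit of the location of another cluster, in such a way that a correct guess springs the trap.

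It is possible to guarantee that some guess is correct. This is the strategy of Butler, Hajiaghayi, Kleinberg, and Leighton \cite{BHKL} for the hat guessing game on a complete bipartite graph. We include the short proof. Write $\Z_q=\Z/q\Z$.

\begin{lem}[Guessing lemma, \cite{BHKL}]\label{hats}
For each $q\geq2$ there are finite sets $A,A'$ and maps $f:\Z_q^A\to\Z_q^{A'}$ and $f':\Z_q^{A'}\to\Z_q^A$ with the following property. For all $\alpha\in\Z_q^A$ and $\alpha'\in\Z_q^{A'}$, either $f(\alpha)_j=\alpha'_j$ for some $j\in A'$, or $f'(\alpha')_j=\alpha_j$ for some $j\in A$.
\end{lem}

\begin{proof}
Let $A=\{1,\dots,q-1\}$, let $A'$ be the set of all functions $\phi:\Z_q^A\to\Z_q$, and put $f(\alpha)_\phi=\phi(\alpha)$. Given $\alpha'$, list those $\alpha$ for which $\phi(\alpha)\neq\alpha'_\phi$ for every $\phi$. The list has at most $q-1$ entries, since any $q$ distinct vectors are mapped onto $\Z_q$ by some $\phi$. Let $f'(\alpha')_j$ be the $j$-th coordinate of the $j$-th entry, or $0$ if there is no such entry. If $\alpha$ is not on the list, the first alternative holds. Otherwise the second holds.
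\end{proof}

To turn a guess into a trap, we must adjust the frequency so that the difference of the cluster is carried to $1/n$ modulo one. The next lemma does this, provided we have a number $\eta$ for which $\eta t$ is far from the integers.

\begin{lem}[Steering lemma]\label{steer}
For each $q\geq2$ there is a finite set $\mathcal S$ of functions $c:\Z_q\to\Z$ with the following property. For every real $\xi$ with $\|\xi\|\geq1/20$, some $c\in\mathcal S$ satisfies
\[
\Big\|c(z)\frac{\xi}{q!}-\frac zq\Big\|<\frac1q\qquad\text{for all }z\in\Z_q.
\]
\end{lem}

\begin{proof}
The possible values of $\xi/q!$ form a compact subset of $\R/\Z$. Each has order greater than $q$, possibly infinite, so its multiples come within distance less than $1/q$ of every point. Thus each value has a suitable function $c$. The same function works on a neighborhood of that value, and the lemma follows by compactness.
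\end{proof}

One could find $\eta$ by trying each dyadic size of $t$ in turn. But each trial uses many traps, and Lemma \ref{assemble} has room for only one trap per power of $\lambda$. We need a list of trials much shorter than the number of scales it covers. We obtain it by letting $\eta$ depend on location, and by using the positivity of a sum of squares as in Behrend's construction \cite{Behrend}. This is why there are three clusters.

\begin{lem}[A short list detects many scales]\label{detect}
Let $k\geq3$, $b\geq kn^4$, and $\nu\geq0$ be integers. There is a family $\mathcal H_\nu$ of at most $k\log_2(kn^4)+2\log_2b+1$ functions $\eta:\R\to\Z$, each satisfying $|\eta|\leq b^{(\nu+1)k+2}$, with the following property. Suppose that $\|b^ix\|\geq n^{-3}$ for all integers $i\geq0$, that
\begin{equation}\label{window}
\tfrac12b^{-(\nu+1)k}<t\leq\tfrac12b^{-\nu k},
\end{equation}
and that $|y_p-(x+pt)|\leq b^{-(\nu+4)k}$ for $p=0,1,2$. Then some $\eta\in\mathcal H_\nu$ satisfies $\|\eta(y_p)t\|\geq1/20$ for at least two values of $p$.
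\end{lem}

\begin{proof}
Let $I=\{\nu k,\dots,\nu k+k-1\}$ and $\rho=1/(kn^4)$. With $u$ denoting a non-negative integer, the family consists of the constant functions $2^ub^i$ with $i\in I$ and $2^u\leq1/(2\rho)$, together with the functions
\[
\eta_u(y):=\sum_{i\in I}\big\lfloor2^u\{b^iy\}\big\rfloor b^i,\qquad2^u\leq b^2.
\]
The bounds on their number and size are immediate.

Let $\delta_i\in(-\frac12,\frac12]$ be congruent to $b^it$ modulo one. If $|\delta_i|\geq\rho$ for some $i\in I$, choose $u$ with $2^u|\delta_i|\in(\frac14,\frac12]$. Then the constant function $2^ub^i$ works for all three values of $p$.

Suppose instead that $|\delta_i|<\rho$ for all $i\in I$, and put $\sigma=\sum_{i\in I}\delta_i^2\leq1/4$. By \eqref{window}, some $i\in I$ has $b^it\in(\frac1{2b},\frac12]$, so $\sigma>1/(4b^2)$. We can therefore choose $1\leq2^u\leq b^2$ with $2^u\sigma\in(\frac18,\frac14]$. Since $\|b^ix\|\geq n^{-3}>2\rho+b^{-2}$, taking fractional parts causes no jump, and
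\[
\big|\{b^iy_p\}-\{b^ix\}-p\delta_i\big|\leq b^{-2}\qquad(i\in I,\ p=0,1,2).
\]
Thus $\lfloor2^u\{b^iy_p\}\rfloor$ is within $2$ of $2^u\{b^ix\}+2^up\delta_i$. Multiply by $\delta_i$ and sum over $i$. With $\kappa=2^u\sum_{i\in I}\{b^ix\}\delta_i$, which does not depend on $p$, we get
\[
\big\|\eta_u(y_p)t-\kappa-p2^u\sigma\big\|\leq2k\rho\leq\frac1{100}.
\]
For $p\neq p'$ we have $\|(p-p')2^u\sigma\|>\frac18>\frac2{20}+\frac2{100}$. Hence $\|\eta_u(y_p)t\|<1/20$ for at most one value of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{logthm}}

We keep the assumption $n=2^{m+2}$. We will construct Cantor sets of thickness at least $T/3$, for progressions of $n$ terms in part (a) and for a pattern of $6n+3$ points in part (b). This suffices, since both conclusions persist when the progression is lengthened or points are added to the pattern.

\begin{proof}[Proof of Theorem \ref{logthm}(a)]
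Apply Lemma \ref{assemble} with $\mathcal Z_j=\{\R\}$ and $\omega_j(\R)=\lambda^j$. If $t\in\Sigma_n(K)$, then Lemma \ref{trap}(ii) gives $\|\lambda^jt-1/n\|>n^{-4}$ for every $j\geq1$. So the digit $\lambda/n$ does not occur after the first place in the base $\lambda$ expansion of $t$. Hence $\dim_{\rm H}\Sigma_n(K)\leq\log(\lambda-1)/\log\lambda<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logthm}(b)]
\textit{The pattern.} Let $q=3n^4$. Take $A,A',f,f'$ from Lemma \ref{hats} and $\mathcal S$ from Lemma \ref{steer}. Let $S$ be an upper bound for $|c(z)|$ over $c\in\mathcal S$ and $z\in\Z_q$, and put $\Lambda=3|\mathcal S|^2(|A|+|A'|)$. Fix an integer $k\geq4\Lambda\log_2\lambda$. Then choose an integer $h$ so large that $b:=\lambda^h\geq\max(kn^4,2S,2q)$ and
\begin{equation}\label{room}
\Lambda\big(k\log_2(kn^4)+2\log_2b+1\big)\leq k(h-1).
\end{equation}
This is possible because $2\Lambda\log_2b\leq kh/2$, and the other terms on the left do not depend on $h$. Set $j_0=5kh$ and $\theta=\lambda^{-j_0}=b^{-5k}$. The pattern is
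\[
P:=\{p+l\theta:p=0,1,2,\ \ l=0,1,\dots,2n\}.
\]

\smallskip
\textit{The Cantor set.} Fix $\nu\geq0$. A \textit{game} of level $\nu$ is a tuple $(\eta,p,p',c,c')$ with $\eta\in\mathcal H_\nu$, integers $0\leq p<p'\leq2$, and $c,c'\in\mathcal S$. The set
\[
J_\nu:=\{j\in\N:(\nu+2)kh<j<(\nu+3)kh,\ h\nmid j\}
\]
has $k(h-1)$ elements. By \eqref{room}, we can assign $|A|+|A'|$ elements of $J_\nu$ to each game of level $\nu$, with no element used twice. Within each game, we identify the assigned indices with the disjoint union of $A$ and $A'$.

For $y\in\R$, define the digits $H_j(y):=\lfloor q\lambda^jy\rfloor\bmod q$. For an index $j$ of the game $(\eta,p,p',c,c')$, put
\begin{align*}
e_j&=p'-p,&c_j&=c,&G_j(y)&=f\big((H_i(y))_{i\in A}\big)_j&&\text{if }j\in A',\\
e_j&=p-p',&c_j&=c',&G_j(y)&=f'\big((H_i(y))_{i\in A'}\big)_j&&\text{if }j\in A.
\end{align*}
Here $G_j(y)$ is the guess made at $y$ about the $j$-th digit of the other cluster. Let $\mathcal Z_{j+j_0}$ be the partition of $\R$ into the cells $[i\zeta_\nu,(i+1)\zeta_\nu)$, $i\in\Z$, where $\zeta_\nu=b^{-(\nu+4)k}$. For a cell $Z$ with midpoint $y$, set
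\begin{equation}\label{freq}
\omega_{j+j_0}(Z):=\lambda^{j_0}\Big(e_j\lambda^j+c_j\Big(\frac qn-G_j(y)+H_j(y)\Big)\frac{\eta(y)}{q!}\Big).
\end{equation}
We have $|e_j|\in\{1,2\}$, and the second term in the outer parentheses has absolute value at most $Sb^{(\nu+1)k+2}\leq\frac12b^{(\nu+2)k}\leq\frac12\lambda^j$. Also,
\[
\lambda^{-(j+j_0)}\leq r_\nu:=b^{-(\nu+7)k}\leq\zeta_\nu/100.
\]
So these choices are allowed in Lemma \ref{assemble}.

The sets $J_\nu$ are disjoint, so we can do this for all $\nu$ at once. For every index $i\geq1$ not yet used, let $\mathcal Z_i=\{\R\}$ and $\omega_i(\R)=\lambda^i$. Let $K$ be the Cantor set given by Lemma \ref{assemble}. Every positive multiple of $h$ is among the unused indices. Hence Lemma \ref{trap}(i) and the inclusion $K\subset[\frac14,\frac34]$ give
\begin{equation}\label{nojump}
\|b^ix\|\geq n^{-3}\qquad\text{for all }x\in K\text{ and }i\geq0.
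\end{equation}

\smallskip
\textit{Every copy is caught.} Suppose $x+tP\subset K$ with $t\neq0$. Since $P$ is symmetric about its midpoint, we may assume $t>0$. Then $x\in K$ and $t\leq1/4$, so \eqref{window} holds for some $\nu\geq0$. Write $\zeta=\zeta_\nu$, $r=r_\nu$, and $s=\theta t$. By \eqref{window},
\[
s>8r\qquad\text{and}\qquad2ns\leq\zeta/10.
\]

Fix $p\in\{0,1,2\}$ and consider the cluster $\{x+pt+ls:0\leq l\leq2n\}$. At most one point of $\zeta\Z$ lies within $4r$ of its convex hull, and at most one point of the cluster lies within $4r$ of that point. It follows that some $n$ consecutive points of the cluster lie in a single cell $Z_p$, at distance more than $4r$ from its ends. The midpoint $y_p$ of $Z_p$ satisfies $|y_p-(x+pt)|\leq\zeta$.

By \eqref{nojump} and Lemma \ref{detect}, there are $\eta\in\mathcal H_\nu$ and $p<p'$ such that $\|\eta(y_p)t\|$ and $\|\eta(y_{p'})t\|$ are at least $1/20$. Let $c$ and $c'$ be given by Lemma \ref{steer} for $\xi=\eta(y_p)t$ and $\xi=\eta(y_{p'})t$, respectively. In the game $(\eta,p,p',c,c')$, apply Lemma \ref{hats} to
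\[
\alpha=(H_i(y_p))_{i\in A},\qquad\alpha'=(H_i(y_{p'}))_{i\in A'}.
\]
It yields an index $j$ at which a guess is correct. If $j\in A'$, let $(Z,y,y')=(Z_p,y_p,y_{p'})$. If $j\in A$, let $(Z,y,y')=(Z_{p'},y_{p'},y_p)$. In both cases,
\[
G_j(y)=H_j(y')\qquad\text{and}\qquad|e_jt-(y'-y)|\leq2\zeta.
\]
Since $2\lambda^j\zeta\leq2b^{-k}\leq1/q$, the definition of the digits gives
\[
\Big\|e_j\lambda^jt-\frac{G_j(y)-H_j(y)}q\Big\|\leq\frac2q.
\]
By the choice of $c_j$,
\[
\Big\|c_j\Big(\frac qn-G_j(y)+H_j(y)\Big)\frac{\eta(y)t}{q!}-\frac1n+\frac{G_j(y)-H_j(y)}q\Big\|\leq\frac1q.
\]
Adding these estimates, and using \eqref{freq} and $\lambda^{j_0}s=t$, we obtain
\[
\Big\|\omega_{j+j_0}(Z)s-\frac1n\Big\|\leq\frac3q=n^{-4}.
\]
By Lemma \ref{trap}(ii), one of the $n$ consecutive cluster points chosen in $Z$, say $x^*$, satisfies $\omega_{j+j_0}(Z)x^*\in\mathcal O$. But $x^*\in K$, and $x^*$ is more than $4\lambda^{-(j+j_0)}$ from the ends of $Z$. This contradicts Lemma \ref{assemble}.
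\end{proof}

\end{document}
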